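# Shrinking doughnuts via Green's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drugan and Nguyen proved that in every dimension there is an embedded rotational self-shrinking torus whose Gaussian area is less than twice that of a hyperplane. We give a short, self-contained proof with no curvature flow, no comparison curves and no numerical computation. We find the profile curve by shooting. The landing data of the shots trace a simple curve in a rectangle, and the length bound is the statement that this curve cuts off less than the whole rectangle.

## 1. Introduction

Let $n\ge 2$, and give the half-plane $\mathbb R^2_+=\{(r,x):r>0\}$ the metric
$$
g=\lambda^2(dr^2+dx^2),\qquad \lambda=r^{n-1}e^{-(r^2+x^2)/4}.
$$
Rotating a simple closed geodesic of $g$ about the $x$-axis gives an embedded self-shrinker $S^1\times S^{n-1}\subset\mathbb R^{n+1}$ of mean curvature flow. Its Gaussian area is proportional to the length of the geodesic.

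**Theorem** (Drugan–Nguyen [6]). *For every $n\geq 2$, the half-plane $(\mathbb R^2_+,g)$ contains a simple closed geodesic of length*
$$
L<2\int_0^\infty r^{n-1}e^{-r^2/4}\,dr .
$$

**Previous work.** Write $P$ for the integral above, which is the length of the half-line $x=0$.

Angenent [2] proved existence, without the length bound, by shooting. See also the survey [5] and Peng's recent ODE proof [9].

Drugan and Nguyen obtain the bound by evolving rectangles under a modified curve shortening flow. Their proof needs long-time existence theorems for that flow and a convergence argument in an incomplete metric. It also needs a delicate estimate for the perimeters of the rectangles, proved by numerical checks, induction on $n$ and series expansions. Ho [7] extended the theorem to real $n>1$ by the same method, again with computer checks. These are the only proofs of the full theorem that I know.

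Comparison geometry gives a weaker bound. Ma, Muhammad and Møller [8] show that every simple closed geodesic has $L\le E_nP$, where $2<E_n\le E_2\approx2.248$. Numerically, $L\approx1.85122\,P$ for $n=2$ [3]. Recent preprints [10, 11] prove uniqueness of the doughnut; we do not use them.

**What is new.** The main new point is that the length bound follows from the shooting family itself (Section 5). Shoot geodesics perpendicularly from the half-line $x=0$. For each one, record where it lands on that half-line, measured by $g$-arclength $t\in(0,P)$, and the cosine $y\in[0,1)$ of its landing angle. By the first variation formula, the length $\ell$ of the shot satisfies $d\ell=y\,dt$. By uniqueness for ODEs, the curve $(t,y)$ does not cross itself. Green's theorem then identifies $L/2$ with the area of part of a $P\times1$ rectangle. No monotonicity of $t$ or $y$ is needed.

We also prove existence in full (Sections 2–4). The shooting scheme is Angenent's, but we replace his rescaling analysis by two monotone quantities and a Riccati inequality. The whole proof is the same in every dimension. It uses only basic ODE theory, the first variation of length and Green's theorem.

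The ingredients are classical. The second monotone quantity is a differential form of the Gauss–Bonnet formula, which is also used to control profile curves in [5, 6]. The Riccati step is a form of Sturm's oscillation argument. The coordinates $(t,y)$ are those of Birkhoff's surface of section [4]; see [1] for their use in systolic inequalities.

## 2. Shooting

Put $m=n-1$ and
$$
w(r)=r^me^{-r^2/4},\qquad W(r)=\int_r^\infty w,\qquad \beta(r)=-\frac{w'(r)}{w(r)}=\frac r2-\frac mr .
$$
Thus $\lambda=w(r)e^{-x^2/4}$ and $P=W(0)$. The function $\beta$ increases from $-\infty$ to $+\infty$ and vanishes at $r_0=\sqrt{2m}$.

A curve $\gamma=(r,x)$, parametrized by Euclidean arclength $s$, is a geodesic of $g$ exactly when $\frac{d}{ds}(\lambda\dot\gamma)=\nabla\lambda$. In terms of a tangent angle $\theta$, this reads
$$
\dot r=-\cos\theta,\qquad \dot x=\sin\theta,\qquad \dot\theta=-\beta(r)\sin\theta-\frac x2\cos\theta. \tag{1}
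$$
The lines $x=0$ and $r=r_0$ are geodesics, so no other geodesic is tangent to them. The semicircle $(r,x)=\sqrt{2n}\,(\sin\theta,\cos\theta)$, with $\dot\theta=-1/\sqrt{2n}$, is also a geodesic.

From (1) we obtain two identities:
$$
\frac{d}{ds}\big(w\sin\theta\big)=-\frac x2\,w\cos^2\theta, \tag{2}
$$
$$
\frac{d}{ds}\big(\theta+\beta x\big)=-x\Big(1+\frac m{r^2}\Big)\cos\theta. \tag{3}
$$

For $b>r_0$, take the solution of (1) with $(r,x,\theta)(0)=(b,0,\pi/2)$. It has $\dot x(0)=1$ and $\dot\theta(0)=-\beta(b)<0$. So there is a largest $T=T(b)\in(0,\infty]$ such that the solution exists and satisfies
$$
x>0\quad\text{and}\quad|\theta|<\pi/2\qquad\text{on }(0,T). \tag{4}
$$
We call this part of the solution the *arc* $\gamma_b$. Along it $r$ decreases, so the arc is a graph over the $r$-axis. The quantities in (2) and (3) also decrease strictly along it.

For fixed $s_1>0$, the validity on $(0,s_1]$ of either inequality in (4) is an open condition on $b$. This follows from smooth dependence on initial data and the strict signs of $\dot x(0)$ and $\dot\theta(0)$.

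We say that $\gamma_b$ *lands* if $T<\infty$, the solution is defined at $T$, and $x(T)=0$. In that case we set
$$
a(b)=r(T)>0,\qquad \alpha(b)=\theta(T)\in[-\pi/2,0),\qquad h(b)=\max_{[0,T]}x .
$$
Here $\alpha\ne0$ because the arc cannot be tangent to $x=0$. By the implicit function theorem, the first positive zero of $x$ is then a smooth function of the parameter near $b$. Hence $T$, $a$ and $\alpha$ are smooth on any interval of parameters whose arcs land, and the set
$$
B=\{b>r_0:\ \gamma_b\text{ lands and }\alpha(b)>-\pi/2\}
$$
is open.

**Lemma 1.** *Along an arc $\gamma_b$ the following hold.*

**(a)** *$\beta x\le\pi$. If the arc lands, then $|\beta|x\le\pi$.*

**(b)** *If $x\le h<\infty$ on $(0,\tau)$, where $\tau\le T$, then $\int_0^\tau|\dot x|\,ds\le2h$ and*
$$
-\frac h2\,W(r)\le w(r)\sin\theta\le w(b)\qquad\text{on }(0,\tau).
$$

**(c)** *If in addition $r$ is bounded away from $0$ on $(0,\tau)$, then $\tau<\infty$ and the solution extends past $\tau$.*

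*Proof.* (a) By (3), $\theta+\beta x$ decreases from $\pi/2$. If the arc lands, its final value is $\alpha\ge-\pi/2$. Now use $|\theta|\le\pi/2$.

(b) By (2), $\dot x=\sin\theta$ changes sign at most once, from positive to negative. This gives $\int_0^\tau|\dot x|\,ds\le2h$. The other two inequalities follow by integrating (2), since
$$
0\le\frac x2\,w\cos^2\theta\le\frac h2\,w\,|\dot r|.
$$

(c) We have $\tau\le\int_0^\tau(|\dot r|+|\dot x|)\,ds\le b+2h$, and the solution stays in a compact subset of the domain of (1). ∎

## 3. Distant shots land almost flat

**Lemma 2.** *There is $\delta>0$ such that $b\in B$ and $a(b)>\delta$ for all large $b$. Moreover, $h(b)\to0$ and $\alpha(b)\to0$ as $b\to\infty$.*

*Proof.* Since $m\ge1$, the integral $\int_0^1dr/w$ diverges. Fix $\delta\in(0,1)$ with
$$
\Big(\int_\delta^1\frac{dr}{w}\Big)^{-1}<\frac12\int_1^2w\,dr. \tag{5}
$$
Let $(0,\tau)$ be the set of times in $(0,T)$ at which $r>\delta$, and let $h=\sup_{(0,\tau)}x$. Below, $o(1)$ refers to $b\to\infty$.

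*Step 1: this part of the arc is almost flat.* Fix $\rho>r_0+1$. Where $r\ge\rho$, Lemma 1(a) gives $x\le\pi/\beta(\rho)$. Where $\delta<r\le\rho$, identity (2) gives
$$
\sin\theta\le \frac{w(b)}{\min_{[\delta,\rho]}w}=o(1),
$$
so $-dx/dr=\tan\theta\le o(1)$. Therefore $h\le\pi/\beta(\rho)+o(1)$. Since $\rho$ is arbitrary, $h\to0$.

By Lemma 1(c), the solution extends past $\tau$. The ratio $W/w$ is bounded on $[\delta,\infty)$, because it tends to $0$ at infinity by l'Hôpital's rule. So Lemma 1(b) gives
$$
-o(1)\le\sin\theta\le \frac{w(b)}{w(r)}\qquad\text{uniformly on }(0,\tau]. \tag{6}
$$
For large $b$ we have $w(b)<w(r)$ for all $r\in[\delta,b)$, and hence $|\theta(\tau)|<\pi/2$.

If $r(\tau)>\delta$, it follows that $\tau=T$ and that the arc lands, with $-o(1)\le\sin\alpha<0$. All assertions of the lemma therefore follow once we exclude $r(\tau)=\delta$ for large $b$.

*Step 2: the arc does not reach $r=\delta$.* Suppose that $r(\tau)=\delta$. Regard $z=w\sin\theta/x$ as a function of $r\in(\delta,b)$. By (1) and (2),
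$$
\frac{dz}{dr}=\frac12\,w\cos\theta+\frac{z^2}{w\cos\theta}. \tag{7}
$$
So $z$ is increasing, and $\frac d{dr}(-1/z)\ge1/w$ wherever $z\ne0$. Integrate this inequality over $[2,b)$ if $z(2)>0$, and over $(\delta,1]$ if $z(1)<0$. We get
$$
z(2)\le\Big(\int_2^b\frac{dr}w\Big)^{-1}=o(1),\qquad -z(1)\le\Big(\int_\delta^1\frac{dr}w\Big)^{-1},
$$
and both bounds are trivial for the other signs.

On the other hand, (6) shows that $\cos\theta\to1$ uniformly on $1\le r\le2$. So (7) gives
$$
z(2)-z(1)\ge\frac12\int_1^2w\,dr-o(1).
$$
For large $b$ these bounds contradict (5). ∎

## 4. The closed geodesic

The arc $\gamma_{\sqrt{2n}}$ is a quarter circle that runs into the axis $r=0$, so it does not land. Since $B$ is open and contains all large $b$, there is a number $b_*\ge\sqrt{2n}>r_0$ with
$$
b_*\notin B,\qquad (b_*,\infty)\subset B .
$$

**Lemma 3.** *The arc $\gamma_{b_*}$ lands, and $\alpha(b_*)=-\pi/2$.*

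*Proof.* Write $T=T(b_*)$. If $s<T$, then $s<T(b)$ for all $b$ close to $b_*$. Letting $b\downarrow b_*$ in Lemma 1(a), we get
$$
|\beta(r)|\,x\le\pi\qquad\text{along }\gamma_{b_*}. \tag{8}
$$
Let $\bar r=\lim_{s\uparrow T}r(s)$. We claim that $\bar r>0$ and that $x$ is bounded on the arc. There are two cases.

- Suppose $\theta<0$ at some time. By (2), from that time on $x$ decreases and $w(r)\ge-w(r)\sin\theta\ge c$ for some $c>0$. Since $w(0)=0$, the claim follows.

- Suppose $\theta\ge0$ throughout. Then $x$ is nondecreasing, so (8) shows that $\beta$ stays bounded as $s\uparrow T$. Thus $\bar r>0$. If $\bar r\ne r_0$, then (8) also bounds $x$. If $\bar r=r_0$, then $\beta>0$ along the arc, so $\dot\theta<0$ by (1). The arc is then a concave graph over a bounded interval, and again $x$ is bounded.

By Lemma 1(c), $T<\infty$ and the solution extends past $T$.

Suppose that $x(T)>0$. Then $\theta(T)=\pm\pi/2$ by the maximality of $T$. Moreover $\dot\theta(T)=\mp\beta(\bar r)\ne0$, because the solution is not tangent to the line $r=r_0$. So for some $s_1$ slightly larger than $T$, we have $x>0$ on $(0,s_1]$ and $|\theta(s_1)|>\pi/2$. Both properties persist for $b$ near $b_*$, and they prevent $\gamma_b$ from landing. This contradicts $(b_*,\infty)\subset B$.

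Hence $\gamma_{b_*}$ lands. Since $b_*\notin B$, its landing angle is $-\pi/2$. ∎

The arc $\gamma_{b_*}$ is thus a graph in $\{x>0\}$ that meets the line $x=0$ orthogonally at both ends. Reflection in this line is an isometry of $g$. So the arc and its mirror image form a smooth simple closed geodesic.

## 5. The length is an area

For $b\ge b_*$, let $\ell(b)=\int_0^{T(b)}\lambda\,ds$ be the $g$-length of $\gamma_b$. Our closed geodesic has length $L=2\ell(b_*)$. Define a smooth plane curve by
$$
\Gamma(b)=\big(t(b),y(b)\big)=\big(W(a(b)),\ \cos\alpha(b)\big),\qquad b\ge b_* .
$$
By Lemma 2 and continuity, $a_0:=\inf_{b\ge b_*}a(b)$ is positive. By Lemmas 2 and 3,
$$
0<t\le W(a_0)<P,\qquad y(b_*)=0,\qquad 0<y<1\ \text{ on }(b_*,\infty),\qquad \lim_{b\to\infty}y(b)=1 .
$$
We need three facts.

**(i) $\ell'=y\,t'$.** By the first variation formula for geodesics, $\ell'$ is the value of $\lambda\,\dot\gamma\cdot V$ at the final point minus its value at the initial point. Here $V$ is the derivative of the endpoint with respect to $b$, and the dot product is Euclidean. At the initial point, $\dot\gamma=(0,1)$ is orthogonal to $V=(1,0)$. At the final point, $\lambda=w(a)$, $\dot\gamma=(-\cos\alpha,\sin\alpha)$ and $V=(a',0)$. So $\ell'=-w(a)\,a'\cos\alpha=y\,t'$.

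**(ii) $\Gamma$ is an injective immersion.** The point $(t,y)$ determines $a=W^{-1}(t)$ and $\alpha=-\arccos y$. Solving (1) backwards from $(a,0,\alpha)$ until $x$ next vanishes recovers $b$. Both crossings of $x=0$ are transverse, so this procedure gives a smooth left inverse of $\Gamma$ near each point of its image.

**(iii) $\ell\le t+2h\max w$.** Since $\lambda\le w$, we have $\ell\le\int_0^T w\,(|\dot r|+|\dot x|)\,ds$. Here $\int_0^Tw\,|\dot r|\,ds=\int_a^bw\,dr\le t$, and $\int_0^T|\dot x|\,ds\le2h$ by Lemma 1(b).

Now fix $\eta\in(0,1)$, and let $b_\eta$ be the smallest $b>b_*$ with $y(b)=\eta$. Close up the curve $\Gamma|_{[b_*,b_\eta]}$ with the three straight segments
$$
\big(t(b_\eta),\eta\big)\ \to\ (0,\eta)\ \to\ (0,0)\ \to\ \big(t(b_*),0\big).
$$
For $b_*<b<b_\eta$ we have $t>0$ and $0<y<\eta$, so $\Gamma(b)$ lies on none of these segments. By (ii), the result is a piecewise smooth *simple* closed curve $C$. It lies in the rectangle $[0,W(a_0)]\times[0,1]$.

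By Green's theorem, $\big|\oint_Cy\,dt\big|$ is the area enclosed by $C$, which is at most $W(a_0)$. By (i),
$$
\oint_Cy\,dt=\ell(b_\eta)-\ell(b_*)-\eta\,t(b_\eta).
$$
Together with (iii), this gives
$$
\ell(b_*)\ \le\ W(a_0)+\ell(b_\eta)-\eta\,t(b_\eta)\ \le\ W(a_0)+(1-\eta)P+2h(b_\eta)\max w .
$$
Let $\eta\to1$. Since $y$ is continuous and $y<1$, we have $b_\eta\to\infty$. Hence $h(b_\eta)\to0$ by Lemma 2, and
$$
L=2\ell(b_*)\ \le\ 2\int_{a_0}^\infty r^{n-1}e^{-r^2/4}\,dr\ <\ 2\int_0^\infty r^{n-1}e^{-r^2/4}\,dr .
$$
This proves the theorem. ∎

## 6. Remark: real exponents

The proof also gives Ho's extension [7] to all real $n>1$. Integrality of $n$ was never used, and $m\ge1$ was used only to arrange (5). For any $m>0$, choose $\delta\in(0,1)$ instead so that
$$
\Big(\int_\delta^1\frac{dr}{r^2w}\Big)^{-1}<m\int_1^2w\,dr .
$$
Let $J=\lambda(r\dot x-x\dot r)$. The geodesic equation gives $\dot J=r\lambda_x-x\lambda_r=-m\lambda x/r$, and we have $\frac d{ds}(x/r)=J/(r^2\lambda)$. In Step 2 of Lemma 2, take $z=rJ/x$. Then (7) is replaced by
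$$
\frac{dz}{dr}=\frac1{\cos\theta}\Big(m\lambda+\frac{z^2}{r^2\lambda}\Big)\ \ge\ m\,e^{-h^2/4}\,w+\frac{z^2}{r^2w}.
$$
The same three integrations give
$$
m\int_1^2w\,dr-o(1)\ \le\ z(2)-z(1)\ \le\ \Big(\int_\delta^1\frac{dr}{r^2w}\Big)^{-1}+o(1),
$$
which is again a contradiction for large $b$. The rest of the proof is unchanged.

## References

1. A. Abbondandolo, B. Bramham, U. L. Hryniewicz and P. A. S. Salomão, *A systolic inequality for geodesic flows on the two-sphere*, arXiv:1410.7790.
2. S. B. Angenent, *Shrinking doughnuts*, in: Nonlinear Diffusion Equations and Their Equilibrium States, 3, Birkhäuser, Boston, 1992, 21–38.
3. Y. Berchenko-Kogan, *The entropy of the Angenent torus is approximately 1.85122*, arXiv:1808.08163.
4. G. D. Birkhoff, *Dynamical systems with two degrees of freedom*, Trans. Amer. Math. Soc. 18 (1917), 199–300.
5. G. Drugan, H. Lee and X. H. Nguyen, *A survey of closed self-shrinkers with symmetry*, Results Math. 73 (2018); arXiv:1708.09113.
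6. G. Drugan and X. H. Nguyen, *Shrinking doughnuts via variational methods*, J. Geom. Anal. 28 (2018); arXiv:1708.08808.
7. P. T. Ho, *Constructing λ-Angenent curve by flow method*, arXiv:2601.02853.
8. J. M. S. Ma, A. Muhammad and N. M. Møller, *Entropy bounds, compactness and finiteness theorems for embedded self-shrinkers with rotational symmetry*, arXiv:2202.08641.
9. P. Peng, *Comparison theorems for the profile curve equation of rotationally symmetric self-shrinkers*, arXiv:2606.20276.
10. P. Peng, *On the uniqueness of Angenent's torus among reflection-symmetric self-shrinkers of revolution*, arXiv:2612.06287.
11. O. Perdomo and G. Wei, *Kleene–Møller's conjecture on compact embedded rotational self-shrinker*, arXiv:2612.03285.
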